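# Convex Polytopes, External Angles and Cubical Spreads in All Codimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Gromov's angular spread theorem from the dihedral angles of a convex polytope $X\subset\mathbb R^n$ to the external angles at its faces of *every* dimension $k$, and to *every* cubical spread $\square^m$ with $m>k$. In particular, a simple polytope with combinatorial $\square^m$-spread $N$, where $k<m<n$, has a $k$-face with angle at most $C_nN^{-(m-k)}$. The exponent is optimal for all $k$ and $m$. The case $m=n-1$ proves a conjecture of Gromov.

**Contents**

1. $k$-Angles, $\square^m$-Spreads and the Spread Inequality
2. Weighted Simplices and Triangulations on All Scales
3. Hausdorff Content and Contractibility of Maps
4. Density of Skeleta and the Proof of Theorems 1.A and 1.D
5. Coloured Skyscrapers and the Proof of Theorem 1.C
6. On the Constant for Dihedral Angles
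7. References

## 1. $k$-Angles, $\square^m$-Spreads and the Spread Inequality

Let $X$ be a compact convex $n$-dimensional polytope in $\mathbb R^n$, $n\ge2$. Its faces are taken closed, and those of dimension $n-1$ are called *facets*. The *angle* $\rangle_G$ of a $k$-face $G$ is the spherical $(n-k-1)$-volume of the set of outer unit normals to $X$ along $G$. For $k=n-2$ this is $\pi$ minus the dihedral angle.

The letters $C$ and $c$ denote positive constants which depend only on $n$ and may change from line to line.

**Frames and Spreads.** An *$m$-frame* consists of closed sets $A_i^\pm\subset\partial X$, $i=1,\dots,m$, with $A_i^-\cap A_i^+=\emptyset$. Their union is denoted $A$. A continuous map $\Phi:X\to\square^m=[0,1]^m$ is *adapted* to the frame if $\Phi_i=0$ on $A_i^-$ and $\Phi_i=1$ on $A_i^+$. Adapted maps form a convex set, so they all induce the same homomorphism
$$H_m(X,A)\to H_m(\square^m,\partial\square^m)=\mathbb Z.$$
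The frame is *essential* if this homomorphism is non-zero. It stays essential when its sets are enlarged, as long as opposite ones remain disjoint.

Given a distance on the set of facets, the *spread* $\square^m(X,dist)$ is the maximum of $\min_i dist(A_i^-,A_i^+)$ over the essential frames whose sets are unions of facets. It is zero if there are none. This is the spread of [Gr2022, §1], and, as noted there, $\square^m\le\square^{m-1}$.

**Distances through $k$-Faces.** Let $0\le k<m\le n-1$. A *$k$-step* leads from a facet to another one which has a $k$-face $G$ in common with it.

$\bullet_{comb}$ The distance $dist_{comb,k}$ between two facets is the least number of $k$-steps joining them.

$\bullet_{ang}$ The distance $dist_{k,m}$ is the least total cost of such steps, where a step through $G$ costs
$$(\rangle_G)^{1/(m-k)}.$$

If $X$ is simple, then $dist_{comb,k}$ does not depend on $k$, and its spread is denoted $\square^m_{comb}(X)$.

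For all $X$, the distance $dist_{n-2,n-1}$ is Gromov's angular distance $dist_\rangle$. His angular spread theorem [Gr2022, 1.A] bounds $\square^n(X,dist_\rangle)$ by $2(n-1)\sqrt n$. We prove a bound for all pairs $(k,m)$.

**1.A. Angular Spread Theorem in All Codimensions.** *All convex $n$-polytopes $X$, simple or not, satisfy*
$$\square^m(X,dist_{k,m})\le C_n\quad\text{for all }\ 0\le k<m\le n-1 .$$
*In particular, $\square^n(X,dist_{k,n-1})\le C_n$ for all $k\le n-2$.*

The proof is completed in section 4. Since every step costs at least $\min_G(\rangle_G)^{1/(m-k)}$, the theorem has the following consequence.

**1.B. Corollary.** *If $\square^m(X,dist_{comb,k})\ge N$, then some $k$-face $G$ of $X$ has*
$$\rangle_G\le (C_n/N)^{m-k}.$$
*In particular, a simple polytope with $\square^n_{comb}(X)\ge N$ has, for every $k\le n-2$, a $k$-face with $\rangle_G\le (C_n/N)^{n-k-1}$.*

Neither the exponent $m-k$ nor the condition $m>k$ can be improved.

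**1.C. Sharpness Theorem.** *Let $0\le k\le m\le n-1$, where $m\ge1$ and $k\le n-2$. For every $N\ge1$ there is a simple convex $n$-polytope $X$ with*
$$\square^m_{comb}(X)\ge N\quad\text{and}\quad \rangle_G\ge c_nN^{-(m-k)}\ \text{ for all $k$-faces }G.$$
*If $m=n-1$, one may also require $\square^n_{comb}(X)\ge N$.*

There is a smooth counterpart of 1.A. Write $\sigma_j$ for the $j$-th elementary symmetric function of the principal curvatures.

**1.D. $\sigma_j$-Non-Contraction Theorem.** *Let $Y\subset\mathbb R^n$ be a smooth closed convex hypersurface and $f:Y\to S^{n-1}$ a smooth map of non-zero degree. For every $j=1,\dots,n-1$ there is a point of $Y$ where*
$$\|\wedge^j df\|>c_n\sigma_j .$$

The constants produced by our general argument are poor. For dihedral angles a separate argument, given in section 6, yields a constant smaller than Gromov's for all $n\ge3$.

**1.E. Complement on Dihedral Angles.** *All convex $n$-polytopes satisfy*
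$$\square^n(X,dist_\rangle)\le\pi+2\operatorname{arsinh}\sqrt{n-1},$$
*and there is a $3$-polytope with $\square^3(X,dist_\rangle)>\pi$.*

*Remarks.* (a) The last assertion of 1.B is Conjecture 6.D of [Gr2022] for simple polytopes, in its strong form. For non-simple polytopes it matters that we count $k$-steps rather than $(n-2)$-steps.

Indeed, take the bipyramid over a regular $6N$-gon with all vertices on the unit sphere. Its vertex angles are $\ge c/N$. Split the upper facets into three equal sectors $A_i^+$ and put $A_i^-=-A_i^+$. This frame is essential, because odd maps between spheres have odd degree. One needs at least $N$ steps across edges to go from $A_i^-$ to $A_i^+$.

(b) The case $m=k+1$ of 1.B and the case $m=k$ of 1.C give the two halves of Conjecture 1.1.G of [Gr2022] for spherical tessellations dual to polytopes. That paper treats the first half for $k=1$ and $k=n-2$, and the second half, by means of "skyscrapers", for $k=n-2$. Three-dimensional examples with asymptotically optimal dihedral angles are constructed in [LWY2026].

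(c) Gromov's proof goes through scalar curvature and Dirac operators. The comparison theorems for polytopes in [WXY2021], [Br2023], [Bi2026] and [GTW2026] also concern only dihedral angles.

Theorem 1.D is known with sharp constants for $j=1$ ([Gr2022, 2.A], see also [WWXZ2026]) and for $j=2$ ([Ll1998], [Lis2010]). For $j=n-1$ it follows from the integral formula for the degree. We know of no earlier result for $3\le j\le n-2$. Our proofs of 1.A and 1.D use no index theory, and the only curvature estimate they need comes from the local Steiner formula.

(d) We do not determine the best constants. Nor do we treat Riemannian manifolds with corners, or tessellations which are not dual to polytopes.

## 2. Weighted Simplices and Triangulations on All Scales

Fix $0\le k<n$. A *weight* is a Borel function $w(\Delta)\in[0,\infty]$ of flat $(n-k)$-simplices $\Delta\subset\mathbb R^n$. We set $w=\infty$ on degenerate simplices. Say that $w$ has *mean at most $\mu$*, where $\mu>0$, if
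$$\int_{\{v\in\mathbb R^n:\ \Delta+v\subset B\}}w(\Delta+v)\,dv\le\mu r^n$$
for all non-degenerate $\Delta$ and all balls $B$ of all radii $r$.

Let $pr:\mathbb R^n\times\mathbb R\to\mathbb R^n$ be the projection.

**2.A. Triangulation Lemma.** *For every compact $Y\subset\mathbb R^n$ there is $R>0$ with the following property. If $w$ has mean at most $\mu$ and $\delta=2^{-L}R$ for an integer $L\ge1$, then the slab $\mathbb R^n\times[\delta,R]$ has a locally finite triangulation $T$ such that:*

$\bullet_{layer}$ *every simplex lies in a layer $\mathbb R^n\times[t/2,t]$, $t=2^{-l}R$, and has diameter at most $C_0t$, where $C_0=C_0(n)$;*

$\bullet_{top}$ *the set $Y\times\{R\}$ lies in a single $n$-simplex;*

$\bullet_w$ *every $(n-k)$-simplex $s$ which meets $Y\times[\delta,R]$ satisfies $w(pr(s))\le C\mu$.*

*Proof.* First triangulate the layer $\mathbb R^n\times[\frac12,1]$. On its top take the barycentric subdivision of the unit cubical grid, and on its bottom that of the grid of mesh $\frac12$. Then, for the cubes $Q$ of the unit grid in order of increasing dimension, triangulate $Q\times[\frac12,1]$ by coning its boundary from its centre.

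The copies of this layer scaled by $2^{-l}R$ fit together to a triangulation of the slab. Its simplices fall into finitely many similarity classes, their sizes are comparable to their heights, and each vertex belongs to at most $D=D(n)$ simplices.

Move every vertex $(y,t)$ horizontally by a random vector, uniformly distributed in the ball of radius $\eta t$, independently for different vertices. If $\eta=\eta(n)$ is small, the piecewise linear extension of these displacements is always $\frac12$-Lipschitz. Adding it to the identity gives a homeomorphism of every horizontal hyperplane. So we obtain again a triangulation, and it satisfies $\bullet_{layer}$.

For small $\eta$, a given top $n$-simplex contains a fixed ball of radius $cR$ whatever the displacements are. Thus $\bullet_{top}$ holds if $R$ is large and the grid is suitably translated.

Let $s$ be an $(n-k)$-simplex in the layer $[t/2,t]$. The vertices of $pr(s)$ lie in a fixed ball of radius $Ct$, and their joint density is at most $Ct^{-n(n-k+1)}$. Take as coordinates the first vertex and the $n-k$ edge vectors issuing from it. The integral of $w$ over the first vertex is at most $C\mu t^n$, and the edge vectors range over a set of volume at most $Ct^{n(n-k)}$. Hence
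$$\mathbb E\,w(pr(s))\le C_1\mu,\qquad C_1=C_1(n).$$

Only finitely many $s$ can meet $Y\times[\delta,R]$. Fix the positions of their vertices one at a time, maintaining the following condition: if $i$ vertices of $s$ have been fixed, then the conditional expectation of $w(pr(s))$ is at most $(2D)^iC_1\mu$.

When the next vertex is placed at random, Markov's inequality shows that each simplex containing it violates the condition with probability at most $1/2D$. The other simplices are unaffected. So a good position exists, and at the end $w(pr(s))\le(2D)^{n+1}C_1\mu$. QED.

The constant in $\bullet_w$ does not depend on the number $L$ of layers. This will allow us to use homotopies that are as slow as we wish.

## 3. Hausdorff Content and Contractibility of Maps

Think of $S^m$ as $\square^m/\partial\square^m$, with base point $*$, where $m\le n$. For $E\subset S^m$ let
$$HC_l(E)=\inf\sum_i r_i^l,$$
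where the infimum is over finite families of closed coordinate cubes in $\mathbb R^m$, with sides $r_i>0$, which cover $E\setminus\{*\}$.

The next lemma is the Federer–Fleming projection [FF1960] with content in place of volume (compare [LLNR2022]). The one after it follows the skeleton-by-skeleton filling method of [Gr1983]. For the related principle that a map with small mean oscillation on all scales has degree zero, see [BN1995].

**3.A. Radial Contraction Lemma.** *Let $1\le l\le m$ and $HC_l(E)<\varepsilon\le c$. Then $E\cup\{*\}$ contracts to $*$ in $S^m$ by a homotopy which fixes $*$. If $l<m$, the set $E'$ swept by the homotopy can be made to satisfy $HC_{l+1}(E')<C\varepsilon$.*

*Proof.* Take a cover by cubes with centres $o_i$ and $\sum r_i^l<\varepsilon$. We push $E$ radially to $\partial\square^m$ from an interior point $p$ which lies outside these cubes. If $l=m$, such a point exists because their total volume is less than $1$.

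If $l<m$, then $|p-o_i|^{-l}$ has uniformly bounded integral over $p\in\square^m$. So there is an interior $p$ for which the numbers $\theta_i=r_i/|p-o_i|$ satisfy $\sum\theta_i^l<C\varepsilon$. In particular all $\theta_i$ are small, and $p$ is outside the cubes.

Inside $\square^m$, the rays from $p$ through the $i$-th cube stay within $C\theta_i$ of a single segment of length $\sqrt m$. They are therefore covered by $C/\theta_i$ cubes of side $C\theta_i$, which contribute at most $C\theta_i^l$ to $HC_{l+1}$. QED.

**3.B. Contractibility Lemma.** *There is $\varepsilon_n\in(0,1)$ with the following property. Let $0\le k<m\le n$, let $Y$ and $T$ be as in 2.A, and let $Z\subset Y$ be closed. Put $M=Y\times[\delta,R]$, and let $\Psi:M\to S^m$ be a continuous map which sends $Z\times[\delta,R]$ to $*$. Suppose that:*

$\bullet_{skel}$ *$HC_{m-k}(\Psi(M\cap s))<\varepsilon_n$ for all $(n-k)$-simplices $s$ of $T$;*

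$\bullet_{bot}$ *$HC_1(\Psi(M\cap s))<\varepsilon_n$ for all simplices $s$ in the bottom $\mathbb R^n\times\{\delta\}$.*

*Then $\Psi(\cdot,\delta):(Y,Z)\to(S^m,*)$ is null-homotopic as a map of pairs.*

*Proof.* We build a new map $\Psi':M\to S^m$. It equals $\Psi$ on $Z\times[\delta,R]$, on the bottom of $M$, and on the part of $M$ in the $(n-k)$-skeleton of $T$. We extend it by induction on skeleta so that
$$HC_{m-k+i}(\Psi'(M\cap s))<C^i\varepsilon_n\quad\text{if }\dim s=n-k+i,\quad 0\le i\le k. \tag{1}$$
For $i=0$ this is $\bullet_{skel}$. For bottom simplices it follows from $\bullet_{bot}$.

Let $s$ be a simplex of dimension $n-k+i+1$ which is not in the bottom. The image of $M\cap\partial s$ has $HC_{m-k+i}<(n+2)C^i\varepsilon_n$. By 3.A, the map already defined on
$$(M\cap\partial s)\cup\big((Z\times[\delta,R])\cap s\big)$$
is homotopic to the constant map $*$.

If $i<k$, this homotopy takes place in a set $W\subset S^m$ which consists of $*$ and the image of finitely many cubes, and which has $HC_{m-k+i+1}(W)<C^{i+1}\varepsilon_n$. If $i=k$, put $W=S^m$. In both cases $W$ is a finite cell complex. By Borsuk's homotopy extension theorem, a null-homotopic map into $W$ from a closed subset of a compact metric space extends to the whole space. So our map extends to $M\cap s\to W$.

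The step $i=k$ handles the simplices of the top dimension $n+1$. Thus $\Psi'$ is a homotopy of pairs from $\Psi(\cdot,\delta)$ to $\Psi'(\cdot,R)$. By $\bullet_{top}$ and (1), the image of the latter map has $HC_m<C^k\varepsilon_n$, so this map is null-homotopic by 3.A. QED.

## 4. Density of Skeleta and the Proof of Theorems 1.A and 1.D

Let $0\le k<m\le n-1$ and write $e=m-k$. Take an essential $m$-frame made of facets of $X$. Let points $x(F)\in\square^m$ be assigned to all facets $F$ so that
$$x_i(F)=0\ \text{ for }F\subset A_i^-,\qquad x_i(F)=1\ \text{ for }F\subset A_i^+ .$$
For a $k$-face $G$ put
$$\omega(G)=\max_{F,F'\supset G}\|x(F)-x(F')\|_\infty .$$

**4.A. Density Theorem.** *There is a ball $B\subset\mathbb R^n$, of some radius $r>0$, such that*
$$\sum_{\dim G=k}\omega(G)^{e}\,vol_k(G\cap B)\ge c_n r^k .$$

*Proof.* Suppose that the sum is at most $\mu r^k$ for all balls. We shall reach a contradiction if $\mu=\mu(n)>0$ is small.

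*Step 1: the weight.* Put $w(\Delta)=\infty$ if $\Delta$ meets a face of dimension less than $k$. Otherwise put
$$w(\Delta)=\sum_{G\cap\Delta\neq\emptyset}\omega(G)^e ,$$
where the sum is over $k$-faces.

Almost all translates of $\Delta$ miss the faces of dimension less than $k$. If $\Delta+v$ lies in $B$ and meets $G$, then $v\in(G\cap B)-\Delta$. The volume of this set is at most
$$vol_k(G\cap B)\,vol_{n-k}(\Delta)\le(2r)^{n-k}vol_k(G\cap B).$$
Hence $w$ has mean at most $2^n\mu$.

*Step 2: points for the other faces.* Let $Y$ be the $m$-skeleton of $X$ and $Z=A\cap Y$. For a face $H\subset Y$ and an index $i$, choose a facet $F\supset H$, taken from $A_i^-$ or $A_i^+$ if possible, and put $x_i(H)=x_i(F)$. Then $x_i(H)=0$ for $H\subset A_i^-$ and $x_i(H)=1$ for $H\subset A_i^+$. For a $k$-face $G$, all points $x(H)$ with $H\supset G$ lie in one coordinate cube $Q_G$ of side $\omega(G)$.

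Let $P$ be the union of the convex hulls of all sets of at most $e$ points $x(H)$. Since $\dim P\le e-1$, it has a finite cover by coordinate cubes with $\sum r_i^e<\mu$. Choose $0<\eta<\varepsilon_n/2$ so small that increasing the sides of these cubes, and of all $Q_G$, by $4\eta$ increases the sum of the $e$-th powers of all their sides by less than $\mu$.

*Step 3: the scales.* Fix an adapted map $\Phi$, and take $R$ from 2.A. Choose $t_0=2^{-l}R$ such that $\Phi$ oscillates by at most $\eta$, in the sup norm, on sets of diameter at most $C_0t_0$. Put $\delta=2^{-L}t_0$ for an integer $L\ge1/\eta$.

Let $\chi:[\delta,R]\to[0,1]$ vanish at $\delta$, equal $1$ on $[t_0,R]$, and be affine in $\log t$ on $[\delta,t_0]$. It oscillates by at most $\eta$ on each layer.

Now take the triangulation $T$ from 2.A. For the finitely many $(n-k)$-simplices $s$ which meet $M=Y\times[\delta,R]$, put
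$$K_s=Y\cap pr(s).$$
We have $w(pr(s))\le C\mu$. In particular, $K_s$ meets no face of dimension less than $k$.

*Step 4: a map which makes all $K_s$ small.* Let $St(H)$ be the open star of the barycentre of $H$ in the barycentric subdivision of $Y$, and let
$$U_H=St(H)\setminus\bigcup\{K_s:\ K_s\cap H=\emptyset\}.$$
These sets are open in $Y$. They cover $Y$, because $U_H$ contains the relative interior of $H$. Take a subordinate partition of unity $\varphi_H$ and put
$$f=\sum_H\varphi_H\,x(H):Y\to\square^m .$$

The faces $H$ with $\varphi_H(y)>0$ form a chain under inclusion, and they lie in the smallest face containing $y$. Therefore $f_i=0$ on $A_i^-\cap Y$ and $f_i=1$ on $A_i^+\cap Y$.

If $y\in K_s$, then all faces of this chain meet $K_s$, so their dimensions are at least $k$. If the smallest one is a $k$-face $G$, then $f(y)\in Q_G$. Otherwise the chain has at most $m-k=e$ members, and $f(y)\in P$. Thus
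$$f(K_s)\subset P\cup\bigcup_{G\cap pr(s)\ne\emptyset}Q_G. \tag{2}$$

*Step 5: the slow homotopy.* Define
$$\Psi(y,t)=\chi(t)f(y)+(1-\chi(t))\Phi(y),$$
and regard it as a map $M\to S^m$. It sends $Z\times[\delta,R]$ to $*$. It equals $\Phi$ on the bottom, so $\bullet_{bot}$ holds by the choice of $t_0$.

Consider an $(n-k)$-simplex $s$ which meets $M$. If $s$ lies above the height $t_0$, then $\Psi(M\cap s)\subset f(K_s)$. If it lies below, pick $(y_1,t_1)\in M\cap s$. For every $(y,t)\in M\cap s$, the point $\Psi(y,t)$ is within $2\eta$ of
$$\chi(t_1)f(y)+(1-\chi(t_1))\Phi(y_1).$$
In both cases $\Psi(M\cap s)$ lies in the $2\eta$-neighbourhood of a homothetic copy of $f(K_s)$ with ratio at most $1$. By (2) and the choice of $\eta$,
$$HC_e(\Psi(M\cap s))\le w(pr(s))+2\mu\le C\mu .$$

So $\bullet_{skel}$ holds for small $\mu$, and by 3.B the map $\Phi:(Y,Z)\to(S^m,*)$ is null-homotopic. But $H_m(Y,Z)\to H_m(X,A)$ is onto, since $Y$ is the $m$-skeleton and $A$ is a subcomplex. This contradicts the assumption that the frame is essential. QED.

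The angles satisfy the opposite inequality, which is a standard consequence of the local Steiner formula (see [Sch2014, ch. 4]).

**4.B. Steiner Lemma.** *For every ball $B$ of radius $r$,*
$$\sum_{\dim G=k}\rangle_G\,vol_k(G\cap B)\le Cr^k .$$
*Likewise, a smooth closed convex hypersurface $Y$ satisfies $\int_{Y\cap B}\sigma_j\le Cr^{n-1-j}$.*

*Proof.* Consider the points within distance $r$ of $X$ whose nearest point in $X$ lies in $B$ and in the relative interior of $G$. They form a set of volume
$$\frac{r^{n-k}}{n-k}\,\rangle_G\,vol_k(G\cap B).$$
These sets are disjoint for different $G$ and lie in a ball of radius $2r$.

In the smooth case, the outer normal segments of length $r$ over $Y\cap B$ lie in the same ball, and they fill the volume $\sum_j\frac{r^{j+1}}{j+1}\int_{Y\cap B}\sigma_j$. All terms of this sum are non-negative. QED.

**4.C. Proof of Theorem 1.A.** Suppose that the opposite sets of an essential frame made of facets are at $dist_{k,m}$-distance at least $d>0$. Put
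$$x_i(F)=\min\big(1,\ dist_{k,m}(F,A_i^-)/d\big).$$
Then $\omega(G)^e\le d^{-e}\,\rangle_G$. For the ball given by 4.A, Lemma 4.B yields $cr^k\le Cd^{-e}r^k$. Hence $d\le C$. QED.

*Remark.* With the combinatorial distance, the same argument gives more than 1.B: there is a ball in which the *average* of $\rangle_G$ over the $k$-skeleton, with respect to $k$-volume, is at most $CN^{-(m-k)}$. Question 6.C of [Gr2022] asks for such an average over the faces met by an entire affine subspace. We leave that version open.

**4.D. Proof of Theorem 1.D.** Suppose that $\|\wedge^jdf\|\le\mu\sigma_j$ everywhere. Let $m=n-1$ and $k=n-1-j$. For a $(j+1)$-simplex $\Delta$ whose affine span is transversal to $Y$, put
$$w(\Delta)=\int_{\Delta\cap Y}\|\wedge^jdf\|\,dvol_j ,$$
and put $w=\infty$ otherwise. By Sard's theorem, almost all translates of $\Delta$ are transversal.

Integrate $w(\Delta+v)$ first over the $v$ parallel to $\Delta$. Then apply the coarea formula to the orthogonal projection $Y\to\mathbb R^k$ along $\Delta$, whose Jacobian is at most $1$. Together with 4.B, this bounds the integral over $\{v:\Delta+v\subset B\}$ by
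$$(2r)^{j+1}\int_{Y\cap B}\mu\sigma_j\le C\mu r^n.$$
So $w$ has mean at most $C\mu$.

Identify $\square^m$ with a part of $S^{n-1}$ by a fixed bi-Lipschitz map, and collapse the rest of the sphere to $*$. Let $\Psi(y,t)$ be the image of $f(y)$ under this collapse, which has degree one. Take $T$ from 2.A, with $\delta$ so small that $\bullet_{bot}$ holds. By the area formula, every $(j+1)$-simplex $s$ which meets $M$ satisfies
$$HC_j(\Psi(M\cap s))\le C\,w(pr(s))\le C\mu .$$
If $\mu$ is small, then 3.B with $Z=\emptyset$ shows that $\deg f=0$. QED.

## 5. Coloured Skyscrapers and the Proof of Theorem 1.C

We combine a skyscraper in the sense of [Gr2022, §1.1], extended in $k$ directions, with a fine grid in $e=m-k$ further directions. Put $p=n-m\ge1$ and write the points of $\mathbb R^n$ as
$$(y,z,t)\in\mathbb R^p\times\mathbb R^e\times\mathbb R^k .$$
For large integers $L$ we construct a simple polytope with spread at least $cL$ and with $k$-angles at least $cL^{-e}$. This implies 1.C.

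**5.A. Construction.** Let $\lambda(t)=(t_1\cdots t_k)^{1/(k+1)}$. Let $J(u)$ be the ratio of the arithmetic to the geometric mean of $1,2^{u_1},\dots,2^{u_k}$. For $\tau\in\{0,\dots,L\}^k$ the function
$$\ell_\tau(t)=\lambda(t)J(\log_2t-\tau)=\lambda(2^\tau)\frac{1+\sum_i2^{-\tau_i}t_i}{k+1}$$
is affine, and $\ell_\tau\ge1$ on $[1,2^L]^k$. Since $J$ is proper, there is an integer $\rho=\rho(n)\geq 1$ such that
$$J(u)\le2\max_{[-1,1]^k}J\implies\|u\|_\infty<\rho .$$

Let $\nu$ run over the basis vectors of $\mathbb R^p$ and their negatives. The *colour* of a pair $(\nu,\tau)$ is $\gamma=(\nu,\ \tau\bmod2\rho)$. The number of colours is bounded in terms of $n$.

For each colour choose, once and for all, a vector $v_\gamma\in\mathbb R^{p+e}$ with $\|v_\gamma-(\nu,0)\|_1\le\frac1{10}$. A generic choice has the following property.

$\bullet_{gen}$ If a subspace $E\subset\mathbb R^e$, possibly zero, is spanned by vectors with entries $0,\pm1$, then any $p+e-\dim E$ or fewer of the $v_\gamma$ are linearly independent modulo $E$.

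Let $0<\eta\le1/(10n)$ be a small constant depending on $n$. Define $X$ by the *side conditions* $z\in[0,1]^e$, $t\in[1,2^L]^k$ and by the inequalities
$$\langle v_\gamma,(y,z)\rangle+\eta\Big(\langle a,z\rangle-\frac{|a|^2}2\Big)\le\ell_\tau(t). \tag{3}$$
There is one inequality for each $\nu$, each $\tau$ and each $a\in\{0,\frac1L,\dots,1\}^e$, and $\gamma$ is the colour of $(\nu,\tau)$.

The left-hand side of (3) differs from $\langle\nu,y\rangle$ by at most $\frac1{10}\|y\|_\infty+\frac15$. So (3) is strict for $y=0$, and on $X$ we have $\|y\|_\infty\le\frac43\ell_{\tau'}(t)$ for every $\tau'$. In particular, $X$ is a compact $n$-polytope.

Suppose that (3) is an equality at a point of $X$. Then $\ell_\tau(t)\le2\ell_{\tau'}(t)$ for all $\tau'$, and $a$ is a grid point nearest to $z$. Consequently
$$\|\log_2t-\tau\|_\infty<\rho\quad\text{and}\quad\|z-a\|_\infty<1/L. \tag{4}$$

Perturb the constant terms in (3) slightly and generically. By compactness, equality still implies (4). By genericity, the constraints which are equalities at any one point now have linearly independent normals, so $X$ is simple.

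**5.B. Angles.** Stretch $X$ along $\mathbb R^k$ by a factor $\Lambda$. This does not change its combinatorics, and the normal to (3) becomes
$$\big(v_\gamma+(0,\eta a),\ -\Lambda^{-1}\nabla\ell_\tau\big).$$

Consider the $n-k=p+e$ normals at a $k$-face $G$. By (4), two of them with the same colour have the same $\nu$ and $\tau$, and the entries of $L(a-a')$ are $0,\pm1$. Within each colour, subtract one normal from the others. This preserves the exterior product and leaves three kinds of vectors.

$\bullet_z$ There are vectors in $\mathbb R^e$, namely the differences $\eta(a-a')$ and the normals to the $z$-sides. They are linearly independent and span a subspace $E$ as in $\bullet_{gen}$. Each is an integer vector multiplied by $\eta/L$ or by $1$. So their exterior product has norm at least $(\eta/L)^e$.

$\bullet_\gamma$ There are at most $p+e-\dim E$ vectors of distinct colours, which tend to $v_\gamma+(0,\eta a)$ as $\Lambda\to\infty$. By $\bullet_{gen}$, the exterior product of these limits modulo $E$ has norm at least $c$, if $\eta=\eta(n)$ is small.

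$\bullet_t$ There are normals to the $t$-sides. They are orthonormal and orthogonal to $\mathbb R^{p+e}$.

The original normals have lengths at most $C$. So, for large $\Lambda$, the unit normals $u_1,\dots,u_{n-k}$ at every $k$-face $G$ satisfy $|u_1\wedge\dots\wedge u_{n-k}|\ge cL^{-e}$. The part of the normal cone inside the unit ball has volume $\rangle_G/(n-k)$ and contains the simplex with vertices $0,u_1,\dots,u_{n-k}$. Hence
$$\rangle_G\ge cL^{-e}.$$

**5.C. Spreads.** Return to the unstretched $X$ and let
$$\zeta=(z,L^{-1}\log_2t):X\to[0,1]^m.$$
The side facets go to the boundary of this cube. By (4), the image of every other facet has diameter at most $C/L$. The map $\zeta$ has a continuous section $\psi:[0,1]^m\to\partial X$, given by the point where the ray from $(0,z,t)$ along the first $y$-axis leaves $X$.

The $\psi$-images of the facets of $[\frac13,\frac23]^m$ form an $m$-frame. It is essential: if $\Phi$ is adapted, then $\Phi\circ\psi$ sends each facet of this cube into the corresponding facet of $\square^m$, and so has degree one.

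Replace each set of the frame by the union of the facets of $X$ which meet it. Consider a chain of facets joining opposite sets. Before it ends or first reaches a side facet, it must cover a $\zeta$-distance of at least $\frac13$. So it has at least $cL$ members. For large $L$, opposite sets are therefore disjoint and $\square^m_{comb}(X)\ge cL$.

If $m=n-1$, use the Schlegel diagram of the $n$-cube instead. Put
$$A_n^+=\psi\big([\tfrac25,\tfrac35]^m\big),\qquad A_n^-=\partial X\setminus\psi\big((\tfrac15,\tfrac45)^m\big).$$
For $i<n$, let $A_i^\pm$ be the $\psi$-images of the convex hulls of the pairs of corresponding facets of these two cubes. This $n$-frame has an adapted map of degree $\pm1$. Every connected subset of $\partial X$ which joins opposite sets has $\zeta$-image of diameter at least $\frac15$, and all the sets except $A_n^-$ are at $\zeta$-distance at least $\frac15$ from the side facets. So the same argument gives $\square^n_{comb}(X)\ge cL$. QED.

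## 6. On the Constant for Dihedral Angles

We prove 1.E. The idea of combining the Hessian of volume with a degree argument appears in the proof of Stoker's conjecture in [GTW2026], which builds on [Iz2010] and [Wi2024]. We use an exponentially weighted volume. Coordinatewise maps from the boundary of the cube to the sphere, with the quantity $\operatorname{arsinh}\sqrt{n-1}$ in their Lipschitz constants, appear in [CCW2026].

**6.A. Weighted Volume Inequality.** Write $X=\{y:\langle u_F,y\rangle\le h_F\}$, where the $u_F$ are the unit normals to the facets. For $\xi\in\mathbb R^n$, regard
$$V=\int_X\exp\langle\xi,y\rangle\,dy$$
as a function of the numbers $h_F$.

As for the ordinary volume (compare [Iz2010]), this function is $C^2$ near the given $h$. The derivative $V_F$ is the integral of the same density over $F$. For $F\ne F'$, the derivative $V_{FF'}$ is its integral over $F\cap F'$ divided by $\sin\rangle_{F\cap F'}$ if $F\cap F'$ is an $(n-2)$-face, and it is zero otherwise. Translating $X$ gives
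$$\sum_FV_Fu_F=V\xi,\qquad\sum_{F'}V_{FF'}u_{F'}=V_F\xi. \tag{5}$$

Marginals of log-concave functions are log-concave [Pr1973], so $\log V$ is concave in $h$. Apply this to each coordinate of arbitrary vectors $\nu_F\in\mathbb R^n$ and use (5). The result is
$$\frac1V\Big|\sum_FV_F\nu_F\Big|^2\ \ge\ V|\xi|^2+\sum_{F,F'}V_{FF'}\big(\langle\nu_F,\nu_{F'}\rangle-\langle u_F,u_{F'}\rangle\big). \tag{6}$$

**6.B. Proof of the Upper Bound.** Suppose that an essential $n$-frame made of facets has $dist_\rangle(A_i^-,A_i^+)\ge d$ for all $i$, where $a=(d-\pi)/2>\operatorname{arsinh}\sqrt{n-1}$. The frame covers $\partial X$, since otherwise $H_n(X,A)=0$.

On $Q=[-d/2,d/2]^n$ define
$$S_i(x)=\sinh\big(\max(-a,\min(x_i,a))\big),\qquad \nu=\frac S{\max(|S|,\sinh a)} .$$

We claim that if $x,x'\in\partial Q$ and $\|x-x'\|_\infty\le\theta$, where $0<\theta<\pi$, then the angle between the unit vectors $\nu(x)$ and $\nu(x')$ is less than $\theta$. Parametrize the segment $[x,x']$ by $[0,\theta]$. Its points have sup norm greater than $a$, so locally some $S_i$ is constant and equal to $\pm\sinh a$. Hence, almost everywhere,
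$$|\dot\nu|^2\le\frac{|\dot S|^2}{|S|^2}\le\frac{n-1+\sum_{l\ne i}S_l^2}{\sinh^2a+\sum_{l\ne i}S_l^2}<1 ,$$
which proves the claim.

Put $x_i(F)=\min(d,dist_\rangle(F,A_i^-))-d/2$, so that $x(F)\in\partial Q$. Choose a continuous $\Phi:X\to Q$ with $\Phi_i=\pm d/2$ on a neighbourhood of $A_i^\pm$. Let $\bar y=\bar y(\xi)$ be the barycentre of $X$ for the density $\exp\langle\xi,y\rangle$. It is classical that $\xi\mapsto\bar y$ is a homeomorphism from $\mathbb R^n$ onto the interior of $X$. For $0\le s\le1$ define
$$\Theta_s(\xi)=\sum_FV_F\,\nu\big((1-s)x(F)+s\Phi(\bar y)\big).$$
By (6) and the claim, $\Theta_0$ vanishes nowhere on $\mathbb R^n$.

We next show that no $\Theta_s$ vanishes when $|\xi|$ is large. Call $F$ *near* if $h_F-\langle u_F,\bar y\rangle\le\eta$. If $\eta=\eta(X,\Phi)>0$ is small, then $(1-s)x(F)+s\Phi(\bar y)\in\partial Q$ for all near $F$. So the terms of (6) in which both facets are near are non-negative.

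The divergence theorem gives $\sum_FV_F(h_F-\langle u_F,\bar y\rangle)=nV$. Hence $V_F\le nV/\eta$ for the facets which are not near. The divergence theorem inside $F$, for the radial field centred at an interior point of $F$, gives
$$V_{FF'}\le K(1+|\xi|)V_F\quad\text{for }F'\ne F,$$
where $K$ depends only on $X$. By (5), a bound of the same form holds for $|V_{FF}|$. Thus (6) yields
$$|\Theta_s(\xi)|^2\ge V^2\big(|\xi|^2-K'(1+|\xi|)\big),$$
with $K'$ independent of $\xi$ and $s$. This is positive for large $|\xi|$.

It follows that $\Theta_1$ has degree zero on large spheres. But $\Theta_1$ is a positive multiple of $\nu(\Phi(\bar y))$, the map $\nu$ preserves the signs of the coordinates, and $\Phi$ sends a neighbourhood of $\partial X$ to $\partial Q$. So this degree equals, up to sign, that of $\Phi:\partial X\to\partial Q$, which is non-zero. QED.

**6.C. Dürer's Solid Example.** Let $w_1,w_2,w_3\in\mathbb R^2$ be unit vectors with zero sum, and let $h>0$ be small. The points $\pm(0,3h)$ and $\pm b_i$, where $b_i=(w_i,h)$, are the vertices of a parallelepiped in $\mathbb R^3$. Cut off the first two by horizontal planes, so that the new vertices $\pm a_i$, with $a_i\in[b_i,(0,3h)]$, are seen from the origin at latitudes $\pm\pi/6$.

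Let $X$ be the polar of this solid. The facets of $X$ correspond to the points $\pm a_i,\pm b_i$, and the angles $\rangle$ at its edges are the angles subtended by the edges of the solid. These are:

- greater than $\pi/3$ for the six edges $[b_i,-b_j]$, $i\ne j$, which form a hexagon;
- equal to $\pi/6-\arctan h$ for the edges $\pm[a_i,b_i]$;
- equal to $\arccos(-\frac18)>\pi/2+\arctan h$ for the triangle edges $\pm[a_i,a_j]$.

Let $A_i^+$ be the union of the facets corresponding to $a_i$ and $b_i$, and let $A_i^-=-A_i^+$. No face of the solid has a vertex in both $\{a_i,b_i\}$ and $\{-a_i,-b_i\}$, so this is a frame. It covers $\partial X$ and is centrally symmetric, so it is essential, as in remark (a) of section 1.

An edge path from $\{a_i,b_i\}$ to $\{-a_i,-b_i\}$ crosses the equator, so it uses a hexagon edge. If it uses no triangle edge, then it uses at least three hexagon edges. Otherwise it uses edges of all three kinds. In both cases its length exceeds $\pi$. Thus
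$$\square^3(X,dist_\rangle)>\pi,$$
which completes the proof of 1.E.

So the value $\pi$ proposed in [Gr2022, 1.C] fails for the angular spread already in dimension three. The example says nothing about the best constant in the combinatorial corollary [Gr2022, 1.B].
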